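\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\title{A telescoping proof of Odesskii's theorem on\\
Belavin $R$-matrices and exchange algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all coprime $n>k\ge1$, Odesskii constructed homomorphisms between the
Zamolodchikov algebra of Belavin's $R$-matrix and two kinds of exchange
algebras. They rest on an identity for theta functions of several variables.
We show that this identity is a telescoping sum, one Fourier term at a time.
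We then deduce both homomorphisms, treating distinct and coinciding indices
in a single computation.
\end{abstract}

\section{Introduction}

The main results of Odesskii's paper \cite{O1} are its Propositions 6 and 7,
restated as Theorem~\ref{main} below. They give homomorphisms $Y\to Z\to X$,
where $Z$ is the Zamolodchikov algebra of Belavin's $R$-matrix, $X$ is a
dynamical exchange algebra, and $Y$ is a polyspectral exchange algebra.

\paragraph{Previous proofs.}
For $k=1$ the map $Z\to X$ is the vertex--face correspondence of Baxter
\cite{B} and Jimbo, Miwa and Okado \cite{JMO}. In that case Felder and
Pasquier \cite{FP} gave a short proof of the underlying theta identity; see
also Shibukawa \cite{S}.

For general $k$ the identity is \cite[(2)]{O1}; it also appears in
\cite[Appendix B]{O2}. It has $2p+3$ variables, where $p$ is the length of the
negative continued fraction of $n/k$. The only proof I know of is Odesskii's,
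which Chirvasitu, Kanda and Smith wrote out in detail
\cite[Theorem 5.8 and Appendix A]{CKS}. It takes the difference of the two
sides and proceeds in four stages:
\begin{enumerate}\itemsep0pt
\item compute its quasi-periodicity in $2p$ of the variables;
\item check that its residues cancel along $p+2$ families of divisors;
\item expand it in a basis of an $n^2$-dimensional space of theta functions;
\item compute the quasi-periodicity of the coefficients in the other three
variables, and deduce that they vanish.
\end{enumerate}
The map $Z\to X$ is then checked in \cite{O1} for distinct indices, and the
remaining cases are said to be similar. Hua and Polishchuk \cite{HP} give a
geometric construction of a Poisson analogue of this map.

\paragraph{What is new.}
The theorem is Odesskii's. The contribution here is a proof that needs none of
the four stages. We show that the $p+1$ summands on the left of the identity,
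and its right side, are sums of \emph{the same exponentials}, with weights
$0,\pm1$. The identity between the weights is
\[
\sum_{t=0}^{p}\bigl(H(c_{t+1})-H(c_t)\bigr)=H(c_{p+1})-H(c_0),
\qquad
H(c)=\begin{cases}1,&c>0,\\0,&c\le0.\end{cases}
\]
Matching the exponentials takes two linear substitutions. The only residue we
compute is the one in Kronecker's classical expansion, whose short proof is
included.

We also deduce the map $Z\to X$ for all patterns of coinciding indices at once.
This reveals a missing factor in one printed relation of $X$.
Section~\ref{dictionary} lists the relevant misprints and shows that, for
$n\eta$ outside the period lattice, the theorem also holds with that relation
read literally.

Theta series weighted by a difference of two step functions come from
G\"ottsche and Zagier \cite[\S3]{GZ}. Polishchuk \cite{P} derived identities
among such series from the $A_\infty$ constraints of the Fukaya category of a
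torus. Our method is in that spirit, but uses no result of those papers.

\section{The theorem}

\paragraph{Theta functions of one variable.}
Fix coprime $n>k\ge1$ and $\Gamma=\Z+\Z\tau$ with $\Im\tau>0$. Greek indices
are taken modulo $n$. Put $\E(z)=\exp(2\pi iz)$ and
\begin{align*}
\theta(z)=\theta(z|\tau)&=\prod_{j\ge1}(1-\E(j\tau))\,(1-\E(z+(j-1)\tau))\,(1-\E(j\tau-z)),\\
\theta_\alpha(z)&=\E\Bigl(\alpha z+\frac{\alpha(\alpha-n)}{2n}\tau+\frac{\alpha}{2n}\Bigr)
\prod_{j=0}^{n-1}\theta\Bigl(z+\frac{\alpha\tau+j}{n}\Bigr).
\end{align*}
The function $\theta$ is $1$-periodic, has simple zeros exactly on $\Gamma$,
and satisfies $\theta(z+\tau)=\theta(-z)=-\E(-z)\theta(z)$. Since
$\prod_{j=0}^{n-1}(1-\E(z+j/n))=1-\E(nz)$, the product in the definition of
$\theta_\alpha$ is a fixed constant times $\theta(nz+\alpha\tau|n\tau)$. Set
\[
F(\xi,\zeta)=F(\xi,\zeta|\tau)=\frac{\theta'(0)}{2\pi i}\,
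\frac{\theta(\xi+\zeta)}{\theta(\xi)\theta(\zeta)},
\qquad
G_{\rho,\sigma}(\xi,\zeta)=\frac{\theta_0'(0)}{2\pi in}\,
\frac{\theta_{\rho+\sigma}(\xi+\zeta)}{\theta_\sigma(\xi)\theta_\rho(\zeta)}.
\]
Then $F(-\xi,-\zeta)=-F(\xi,\zeta)$ and $F(-\xi,\xi)=0$, and
\begin{equation}\label{GF}
G_{\rho,\sigma}(\xi,\zeta)=\E(\rho\xi+\sigma\zeta+\rho\sigma\tau/n)\,
F(n\xi+\sigma\tau,\,n\zeta+\rho\tau\,|\,n\tau).
\end{equation}

\paragraph{Theta functions of several variables.}
Write $n/k=n_1-1/(n_2-\dots-1/n_p)$ with all $n_t\ge2$. Let
$\eps_1,\dots,\eps_p$ be the standard basis of $\Z^p$, and put
$\eps_0=\eps_{p+1}=0$. Let $D$ be the positive definite symmetric matrix with
columns
\[
d_t=n_t\eps_t-\eps_{t-1}-\eps_{t+1}\qquad(1\le t\le p).
\]
Let $k_t$ and $l_t$ be its principal minors on the indices $>t$ and $<t$,
respectively, and put $\bk=(k_1,\dots,k_p)$ and $\bl=(l_1,\dots,l_p)$. The usual
recursion for continued fractions says that
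\begin{equation}\label{kl}
D\bk=n\eps_1,\qquad D\bl=n\eps_p,\qquad k_1=k,\qquad k_p=l_1=1.
\end{equation}
By definition, Odesskii's functions $w_\alpha$ are entire on $\C^p$, are
$\Z^p$-periodic, and satisfy
\begin{equation}\label{w}
\begin{gathered}
w_\alpha(z+\tau\eps_t)=C_t\,\E(-d_t\cdot z)\,w_\alpha(z),\qquad
w_\alpha(z+\tau\bk/n)=C_0\,\E(-z_1)\,w_{\alpha+1}(z),\\
w_\alpha(z+\bk/n)=\E(k\alpha/n)\,w_\alpha(z),
\end{gathered}
\end{equation}
with certain nonzero constants $C_0,\dots,C_p$. We use nothing else about them,
and the values of the constants do not matter. We write $p',\bk',\bl',w'_\alpha$
for the same data attached to $n/(n-k)$.

For vectors $y,z$ of equal length, let $y^t,z^t$ be obtained by exchanging
their first $t$ coordinates:
\[
y^t=(z_1,\dots,z_t,y_{t+1},\dots),\qquad z^t=(y_1,\dots,y_t,z_{t+1},\dots).
\]
From now on $\eta\in\C$ and $\mu=n\eta$.

\paragraph{The algebra $Z$.}
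It has generators $x_\alpha(u)$, $u\in\C$, and relations
\begin{equation}\label{Z}
F(nv-nu,\mu)\,x_\alpha(u)x_\beta(v)=
\sum_{r\in\Z/n\Z}G_{kr,\,\beta-\alpha-r}(v-u,\eta)\,x_{\beta-r}(v)x_{\alpha+r}(u).
\end{equation}

\paragraph{The algebra $Y$.}
It has generators $e(u,y)$, with $u\in\C$ and $y\in\C^{p'}$, and relations
\begin{equation}\label{Y}
F(v-u,\mu)\,e(u,y)\,e(v,z+\eta\bl')=
\sum_{t=0}^{p'}F(-\delta_t,\delta_{t+1})\,e(v,y^t)\,e(u,z^t+\eta\bl'),
\end{equation}
where $\delta_0=u-v$, $\delta_t=y_t-z_t$ for $1\le t\le p'$, and
$\delta_{p'+1}=\mu$.

\paragraph{The algebra $X$.}
Fix $m_1,\dots,m_p\ge1$. The algebra is generated by the field of meromorphic
functions of variables $y_{j,t}$ ($1\le t\le p$, $1\le j\le m_t$) and by
elements $e_I(u)$, where $u\in\C$ and $I=(I_1,\dots,I_p)$ with $1\le I_t\le m_t$.
Moving a function from the right of $e_I(u)$ to its left shifts the arguments:
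\begin{equation}\label{shift}
y_{j,t}\mapsto y_{j,t}+\eta l_t\quad(j\ne I_t),\qquad
y_{I_t,t}\mapsto y_{I_t,t}+\eta l_t-\mu.
\end{equation}
Put $y_I=(y_{I_1,1},\dots,y_{I_p,p})$. For a pair $\pi=(I,J)$ put
$e_\pi(u,v)=e_I(u)e_J(v)$ and $S=S(\pi)=\{t:I_t=J_t\}$. Let
\[
\delta_0=u-v,\qquad \delta_t=\mu\ \text{ for }t\in S\cup\{p+1\},\qquad
\delta_t=y_{I_t,t}-y_{J_t,t}\ \text{ otherwise}.
\]
For $s\in\{0\}\cup S$, let $s^+$ be the next element of $S\cup\{p+1\}$. Let
$\pi[s,t]$ be obtained from $\pi$ by exchanging $I_j$ and $J_j$ for $s<j\le t$,
and put
\[
B_s(\pi)=F(-\delta_s,\delta_{s+1})\,e_\pi(v,u)
+\sum_{s<t<s^+}F(\delta_t,\delta_{t+1})\,e_{\pi[s,t]}(v,u).
\]
The quadratic relations of $X$ are
\begin{equation}\label{X}
F(v-u,\mu)\,e_\pi(u,v)=B_0(\pi),\qquad B_s(\pi)=0\quad(s\in S).
\end{equation}

In all three algebras a relation is imposed whenever its coefficients are
defined. For $\mu\in\Gamma$, the relations \eqref{Z}, \eqref{Y} and \eqref{X}
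are first multiplied by $\theta(\mu)$, which removes their poles in $\eta$.

\begin{theorem}[Odesskii]\label{main}
For all $n,k,\tau,\eta$ and $m_1,\dots,m_p$ as above, there are algebra
homomorphisms $\Phi\colon Z\to X$ and $\Psi\colon Y\to Z$ given by
\[
\Phi(x_\alpha(u))=\sum_I w_\alpha(y_I+u\bk)\,e_I(nu),\qquad
\Psi(e(nu,y))=\sum_{\alpha}w'_\alpha(y-u\bk')\,x_{1-\alpha}(u).
\]
\end{theorem}

\section{Fourier expansions}

Both lemmas in this section are standard. The first is Kronecker's expansion
\cite[Ch.~VIII]{W}.

\begin{lemma}\label{kron}
If $\Im\xi$ and $\Im\zeta$ lie in $(0,\Im\tau)$, then
\begin{equation}\label{KF}
F(-\xi,\zeta)=\sum_{c,c'\in\Z}\bigl(H(c')-H(c)\bigr)\,\E(c'\xi+c\zeta-cc'\tau).
\end{equation}
If they lie in $(0,\Im\tau/n)$, then, with congruences modulo $n$,
\begin{equation}\label{KG}
G_{\rho,\sigma}(-\xi,\zeta)=\sum_{c\equiv\sigma,\ c'\equiv-\rho}
\bigl(H(c')-H(c)\bigr)\,\E(c'\xi+c\zeta-cc'\tau/n).
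\end{equation}
Both series converge absolutely.
\end{lemma}

\begin{proof}
The $1$-periodic function $f(\xi)=F(-\xi,\zeta)$ satisfies
$f(\xi-\tau)=\E(-\zeta)f(\xi)$ and has residue $-1/(2\pi i)$ at $0$. Integrate
$f(\xi)\E(-c'\xi)$ around the parallelogram with vertices $(\pm1\pm\tau)/2$.
This shows that the Fourier coefficient of $\E(c'\xi)$ in the strip
$0<\Im\xi<\Im\tau$ is $1/(1-\E(c'\tau-\zeta))$. Expanding it as a geometric
series, over $c\le0$ if $c'>0$ and over $c>0$ if $c'\le0$, gives \eqref{KF}.
A term with $c\le0<c'$ has modulus at most
$|\E(\xi)|^{c'}|\E(\tau-\zeta)|^{|c|}$, and symmetrically for $c'\le0<c$.
So the convergence is absolute.

For \eqref{KG}, choose representatives $0\le\rho<n$ and $-n<\sigma\le0$.
Expand \eqref{GF} at $(-\xi,\zeta)$ by \eqref{KF} with modulus $n\tau$ and
indices $j,j'$. Then put $c=nj+\sigma$ and $c'=nj'-\rho$, noting that
$H(c)=H(j)$ and $H(c')=H(j')$.
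\end{proof}

For $a\in\Z^p$ put $Q(a)=\frac12\,a\cdot D^{-1}a$ and $[a]=\bl\cdot a\bmod n$.
The vectors $\eps_1,d_1,\dots,d_p$ generate $\Z^p$, because
$\eps_{t+1}=n_t\eps_t-\eps_{t-1}-d_t$. Evaluating on these generators with
\eqref{kl} gives
\begin{equation}\label{class}
[\eps_1]=1,\qquad [d_t]=0,\qquad \bk\cdot a\equiv k[a]\pmod n.
\end{equation}

\begin{lemma}\label{gauss}
There are $C\in\C$ and $z^\circ\in\C^p$ such that, for all $\alpha$,
\[
w_\alpha(z)=C\sum_{[a]=\alpha}\E\bigl(a\cdot(z+z^\circ)+\tau Q(a)\bigr).
\]
The series converges absolutely, since $Q$ is positive definite.
\end{lemma}

\begin{proof}
Write the Fourier series of $f=\sum_\alpha w_\alpha$ as
$\sum_a g(a)\E(a\cdot z+\tau Q(a))$. For $d\in\{\eps_1,d_1,\dots,d_p\}$, the
first line of \eqref{w} says that
\[
\E(d\cdot z+\tau Q(d))\,f(z+\tau D^{-1}d)=\sum_a g(a-d)\,\E(a\cdot z+\tau Q(a))
\]
is a nonzero constant times $f(z)$. So translation by each generator of $\Z^p$
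multiplies $g$ by a nonzero constant, and $g(a)=C\,\E(a\cdot z^\circ)$. By the
second line of \eqref{w}, $w_\alpha$ is the part of $f$ with
$\bk\cdot a\equiv k\alpha$. By \eqref{class} this condition is $[a]=\alpha$.
\end{proof}

\section{Odesskii's identity telescopes}

\begin{proposition}\label{identity}
Let $y,z\in\C^p$. Put $\delta_0=n(u-v)$, $\delta_t=y_t-z_t$ for $1\le t\le p$,
and $\delta_{p+1}=n\eta$. Then, as meromorphic functions of $y,z,u,v,\eta$,
\begin{multline}\label{Id}
\sum_{t=0}^pF(-\delta_t,\delta_{t+1})\,w_\alpha(y^t+u\bk)\,w_\beta(z^t+v\bk+\eta\bl)\\
=\sum_{r\in\Z/n\Z}G_{kr,\,\beta-\alpha-r}(v-u,\eta)\,
w_{\beta-r}(y+v\bk)\,w_{\alpha+r}(z+u\bk+\eta\bl).
\end{multline}
\end{proposition}

\begin{proof}
Translating $y$ and $z$ by the same vector does not change the $\delta_t$, so
we may take $z^\circ=0$ and $C=1$ in Lemma~\ref{gauss}. It suffices to work on
the nonempty open set where $0<\Im\delta_t<\Im\tau$ for $0\le t\le p+1$. There
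both lemmas apply, and all series may be rearranged freely.

Let $\Omega=\{(a,b,c,c')\in\Z^p\times\Z^p\times\Z\times\Z:[a]=\alpha,\ [b]=\beta\}$.
The $t$-th summand on the left of \eqref{Id} is
$\sum_\Omega(H(c')-H(c))\,\E(L_t)$, where
\[
L_t=a\cdot(y^t+u\bk)+b\cdot(z^t+v\bk+\eta\bl)+c'\delta_t+c\,\delta_{t+1}
+\tau\bigl(Q(a)+Q(b)-cc'\bigr).
\]
On the right, call the indices in \eqref{KG} $c,c^*$ and eliminate
$r\equiv\beta-\alpha-c$. The right side becomes
$\sum_{\Omega_*}(H(c^*)-H(c))\,\E(L_*)$, where
\begin{gather*}
\Omega_*=\{(A,B,c,c^*):[A]=\alpha+c,\ [B]=\beta-c,\ c^*\equiv k(\alpha-\beta+c)\},\\
L_*=A\cdot(y+v\bk)+B\cdot(z+u\bk+\eta\bl)+c^*(u-v)+c\eta
+\tau\bigl(Q(A)+Q(B)-cc^*/n\bigr).
\end{gather*}

\emph{Step 1: matching consecutive summands.} For $1\le t\le p$ define
\[
\varphi_t(a,b,c,c')=(a+c'd_t,\ b-c'd_t,\ c',\ c''),\qquad c''=c+n_tc'+a_t-b_t.
\]
This is a bijection of $\Omega$, since $[d_t]=0$ and one can read off $c'$,
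then $a,b$, then $c$ from the image. We have
\begin{gather*}
y^t=y^{t-1}-\delta_t\eps_t,\qquad z^t=z^{t-1}+\delta_t\eps_t,\\
d_t\cdot\bigl(y^t-z^t+(u-v)\bk-\eta\bl\bigr)=\delta_{t-1}-n_t\delta_t-\delta_{t+1},\\
Q(a+c'd_t)+Q(b-c'd_t)=Q(a)+Q(b)+c'(a_t-b_t+n_tc').
\end{gather*}
In the middle line, \eqref{kl} supplies the term $\delta_0$ when $t=1$ and the
term $-\delta_{p+1}$ when $t=p$. Hence
\[
L_t\circ\varphi_t-L_{t-1}=(\delta_t-c'\tau)\,(c''-c-n_tc'-a_t+b_t)=0.
\]

\emph{Step 2: matching the right side.} Define
\[
\varphi_*(a,b,c,c')=(a+c\eps_1,\ b-c\eps_1,\ c,\ c^*),\qquad
c^*=nc'+kc+\bk\cdot(a-b).
\]
By \eqref{class} this is a bijection $\Omega\to\Omega_*$: the congruence on
$c^*$ says exactly that $c'$ is an integer. Since $D^{-1}\eps_1=\bk/n$,
\[
Q(a+c\eps_1)+Q(b-c\eps_1)=Q(a)+Q(b)+\frac cn\bigl(\bk\cdot(a-b)+kc\bigr).
\]
Using $k_1=k$ and $l_1=1$, we get
\[
L_*\circ\varphi_*-L_0=(u-v-c\tau/n)\,\bigl(c^*-nc'-kc-\bk\cdot(a-b)\bigr)=0.
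\]

\emph{Step 3: telescoping.} Each $\omega\in\Omega$ determines integers
$c_0,\dots,c_{p+1}$ such that $\varphi_t\cdots\varphi_1(\omega)$ ends in
$(c_t,c_{t+1})$ for $0\le t\le p$. Also $\varphi_*(\omega)$ ends in $(c_0,c^*)$.
By Steps 1 and 2, the two sides of \eqref{Id} are
\[
\sum_{\omega\in\Omega}\E(L_0(\omega))\sum_{t=0}^p\bigl(H(c_{t+1})-H(c_t)\bigr)
\qquad\text{and}\qquad
\sum_{\omega\in\Omega}\E(L_0(\omega))\,\bigl(H(c^*)-H(c_0)\bigr).
\]
It remains to see that $c_{p+1}=c^*$. Steps 1 and 2 show that
$L_p(\varphi_p\cdots\varphi_1\omega)=L_*(\varphi_*\omega)$ identically in
$y,z,u,v,\eta$. Replace $(u,z)$ by $(u+1,z-\bk)$. Since $y^p=z$, $z^p=y$ and
$k_p=1$, the left side increases by $c_{p+1}$. The right side increases by $c^*$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Assume first that $\mu\notin\Gamma$.

\paragraph{The map $\Phi$.}
Fix $\alpha,\beta,u,v$. We use the relations \eqref{X} at the spectral
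parameters $(nu,nv)$. To a pair $\pi=(I,J)$ attach the vectors
\[
y=y_I,\qquad z=y_J-\mu\sum_{t\in S}\eps_t.
\]
With this choice, the $\delta_t$ of Proposition~\ref{identity} are exactly the
$\delta_t$ of $\pi$. Put
\[
W_t(\pi)=w_\alpha(y^t+u\bk)\,w_\beta(z^t+v\bk+\eta\bl),\qquad
T_t(\pi)=F(-\delta_t,\delta_{t+1})\,e_\pi(nv,nu).
\]
By \eqref{shift}, moving a function of $y_J$ to the left of $e_I$ replaces $y_J$
by $z+\eta\bl$. So $\Phi$ sends the left side of \eqref{Z} to
\begin{equation}\label{left}
F(nv-nu,\mu)\sum_\pi W_0(\pi)\,e_\pi(nu,nv).
\end{equation}
In the image of the right side of \eqref{Z}, the coefficient of $e_\pi(nv,nu)$
is the right side of \eqref{Id}. That image is therefore
$\sum_\pi\sum_{t=0}^pW_t(\pi)T_t(\pi)$.

Split $\{0,\dots,p\}$ into the intervals $s\le t<s^+$ with $s\in\{0\}\cup S$.
For such $s,t$, the map $\pi\mapsto\pi[s,t]$ is an involution on the pairs with
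the given $S$. It exchanges $y_j$ and $z_j$ for $s<j\le t$, because these $j$
are not in $S$. Thus
\[
W_t(\pi[s,t])=W_s(\pi),\qquad \sum_{s\le t<s^+}T_t(\pi[s,t])=B_s(\pi).
\]
Reindexing by these involutions gives
\[
\sum_\pi\sum_{t=0}^pW_t(\pi)T_t(\pi)=\sum_\pi\ \sum_{s\in\{0\}\cup S(\pi)}W_s(\pi)B_s(\pi),
\]
and this equals \eqref{left} by \eqref{X}.

\paragraph{The map $\Psi$.}
Write the parameters of a relation \eqref{Y} as $nu$, $nv$, $y+(u+v)\bk'$ and
$z+(u+v)\bk'$. The image of its right side is
\[
\sum_{\alpha,\beta}\sum_{t=0}^{p'}F(-\delta_t,\delta_{t+1})\,
w'_\alpha(y^t+u\bk')\,w'_\beta(z^t+v\bk'+\eta\bl')\,x_{1-\alpha}(v)x_{1-\beta}(u).
\]
Apply \eqref{Id} for $n/(n-k)$ to the inner sum. Put $\rho=\beta-r$ and
$\sigma=\alpha+r$, and then replace $r$ by $-r$. The result is
\[
\sum_{\rho,\sigma}w'_\rho(y+v\bk')\,w'_\sigma(z+u\bk'+\eta\bl')
\sum_rG_{kr,\,\rho-\sigma-r}(v-u,\eta)\,x_{1-\sigma-r}(v)x_{1-\rho+r}(u).
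\]
By \eqref{Z}, the sum over $r$ is $F(nv-nu,\mu)\,x_{1-\rho}(u)x_{1-\sigma}(v)$.
The whole expression is then the image of the left side of \eqref{Y}.

\paragraph{Special parameters.}
Call the difference of the two sides of a relation a relator. Each computation
above writes the image of a relator as a finite linear combination of relators.
The multipliers are products of the entire functions $w_\alpha$ or $w'_\alpha$,
and the equality holds coefficient by coefficient, before any quadratic relation
is imposed. After multiplication by $\theta(\mu)$ it therefore extends by
continuity to $\mu\in\Gamma$. The same argument applies if one also clears the
other denominators and imposes the relations at their zeros. \qed

\section{Comparison with the printed formulas}\label{dictionary}

This section checks that Theorem~\ref{main} is the statement of
\cite[Propositions 6 and 7]{O1}.

\paragraph{Normalizations.}
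Multiply relation (8) of \cite{O1} by $\theta_0'(0)/(2\pi in)$. Its right side
becomes that of \eqref{Z}. Its left coefficient becomes
\[
\frac{P'(0)}{2\pi in}\,\frac{P(v-u+\eta)}{P(v-u)P(\eta)},\qquad
P=\theta_0\theta_1\cdots\theta_{n-1}.
\]
By the product formula, $\prod_{\alpha=0}^{n-1}\theta(z+\alpha\tau|n\tau)$ is a
constant times $\theta(z)$. So $P(z)$ is a constant times
$\E(n(n-1)z/2)\,\theta(nz)$, and the coefficient is $F(nv-nu,\mu)$.

Up to the misprints below, \eqref{Y} and \eqref{X} are the relations of
\cite[\S5 and \S3]{O1} multiplied by $\kappa=\theta'(0)/(2\pi i\,\theta(\mu))$.
When $1\in S$, the first relation in \eqref{X} is a scalar multiple of
Odesskii's relation $e_\pi(u,v)=e_\pi(v,u)$, so it holds in his algebra. When
$s\in S$ and $s^+=s+1$, the relation $B_s(\pi)=0$ is empty, since
$F(-\mu,\mu)=0$.

\paragraph{Two typographical errors.}
The denominator $\theta(v-\mu)$ in \cite[(11)]{O1} should be $\theta(v-u)$, as
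in the proof of Proposition 7 there. The coefficients of the spectral parameter,
called $m_\alpha$, $\nu_j$ and $\gamma_j$ in \cite{O1}, are printed with a stray
factor $\eta$. That factor is absent from the case $k=1$ in the introduction of
\cite{O1} and from the identity in \cite{CKS}.

\paragraph{A missing factor.}
For $s\in S$ with $s^+>s+1$, the last defining relation in \cite[\S3]{O1} reads
\begin{equation}\label{printed}
\kappa\,e_\pi(v,u)=\sum_{s<t<s^+}F(\delta_t,\delta_{t+1})\,e_{\pi[s,t]}(v,u).
\end{equation}
Our relation $B_s(\pi)=0$ has the additional factor
$\theta(\mu-\delta_{s+1})/\theta(-\delta_{s+1})$ on the left.

Let $\mu\notin\Gamma$, which is the range where the coefficients printed in
\cite[(8)]{O1} are finite. Substitute \eqref{printed} into its own right side.
For $t\ne t'$, the terms indexed by $(t,t')$ and $(t',t)$ cancel because $F$ is
odd. What remains is
\[
\Bigl(\kappa^2-\sum_{s<t<s^+}F(\delta_t,\delta_{t+1})F(-\delta_t,\delta_{t+1})\Bigr)\,e_\pi(v,u)=0.
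\]
The coefficient has a double pole along $\delta_{s+1}=0$, so it is nonzero and
hence invertible. Thus \eqref{printed} forces $e_\pi(v,u)=0$ for every $\pi$
with this $S$. This is evidently unintended, as \cite{O1} describes $X$ as a
flat deformation. It also implies $B_s(\pi)=0$. The algebra defined with
\eqref{printed} is therefore a quotient of $X$, and Theorem~\ref{main} gives
the homomorphism into that algebra as well.

\end{document}
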